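\documentclass[aps,twocolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Infinite avalanches in regular graphs with loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A geometrical condition which guarantees an infinite avalanche in the driven zero-temperature random-field Ising model (zt-RFIM) is proved.
It applies to unimodular vertex-transitive $q$-regular graphs, which may contain loops of all lengths, and to any sufficiently narrow distribution of random fields with positive density.
The condition holds whenever the mean internal coordination number of finite clusters is bounded by a constant smaller than $\lceil 2q/3\rceil$.
For a Bethe lattice, this is exactly the known rule $q>3$.
An infinite avalanche is thereby established for all regular tilings of the hyperbolic plane with $q>3$, and for all centrosymmetric lattices with $q>3$ in hyperbolic space of any dimension.
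A $4$-regular graph whose magnetisation is continuous at weak disorder shows that the coordination number alone does not decide the matter.
\end{abstract}

\maketitle

\section{Introduction}

Many disordered systems respond to slow driving by a sequence of avalanches~\cite{Sethna2001}.
A basic question is whether these all remain finite, or whether a finite fraction of the system changes state at once.
The usual setting for this question is the zero-temperature random-field Ising model (zt-RFIM)~\cite{Sethna1993}.
On a Bethe lattice with coordination number $q$, its exact solution shows that weak normal disorder leads to an infinite avalanche for $q>3$ only~\cite{Dhar1997}.
Handford, P\'erez-Reche and Taraskin~\cite{Handford2013} explained this by mapping avalanches to a branching process.
They obtained a \emph{necessary} condition for an infinite avalanche in locally tree-like graphs, and suggested that it might be relevant to other systems.

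Later exact results, for bi-layered Bethe lattices~\cite{Bilayer} and for mixed coordination numbers~\cite{Shukla2016}, also rest on a recursion along a tree.
For lattices with loops on all scales, simulations and bootstrap-percolation arguments have been taken to suggest that $q>3$ remains the relevant condition~\cite{Sabhapandit2002,Thongjaomayum2013}.
Rigorous results are scarcer.
For the square and cubic lattices, Ding, Yang and Zhuang~\cite{Ding2024} located the field near which most spins flip at weak disorder, but left open whether they flip simultaneously.
For the related problem of bootstrap percolation on hyperbolic lattices, Sausset \emph{et al.}~\cite{Sausset2010} argued for a discontinuous transition on the basis of conjectures and numerical evidence.

In this paper, we prove a \emph{sufficient} condition for an infinite avalanche which needs neither a tree-like structure nor a solution of the model.
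It involves only two properties of the finite clusters of the graph.
The condition covers every Bethe lattice with $q>3$, and also large families of hyperbolic lattices which cannot be split into infinite branches by cutting finitely many bonds.
We are not aware of an earlier proof of an infinite avalanche for any of these lattices.
Euclidean lattices are not covered.

The model is defined in Sec.~\ref{sec:Model} and the criterion is stated in Sec.~\ref{sec:Condition}.
It is derived in Sec.~\ref{sec:Proof} and applied to particular lattices in Sec.~\ref{sec:Lattices}.
Section~\ref{sec:Conclusions} concludes, and three longer derivations are given in the appendices.

\section{The Model}\label{sec:Model}

Spins $s_i=\pm1$ occupy the nodes of an infinite connected $q$-regular graph and have the formal Hamiltonian
\begin{equation}
{\cal H}=-J\sum_{\langle i,j\rangle}s_is_j-\sum_i(H+h_i)s_i~,\qquad J=1~.
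\end{equation}
The graph is assumed to be vertex-transitive, so that every node is equivalent to a reference node $o$.
It is also assumed to be unimodular, which means that the mass-transport principle,
\begin{equation}
\sum_i\phi(o,i)=\sum_i\phi(i,o)~,\label{eq:MTP}
\end{equation}
holds for every function $\phi\ge0$ invariant under the symmetries of the graph~\cite{LyonsPeres}.
This is the case whenever a group of symmetries acts transitively with finite stabilisers, e.g. for all Cayley graphs and for all lattices of Sec.~\ref{sec:Lattices}.

The quenched fields $h_i$ are independent, with a common density $\rho(h)$ which is positive everywhere.
We measure the disorder by
\begin{equation}
\eta=\Prob(|h_i|\ge1)~.
\end{equation}
If the fields have zero mean and variance $\Delta^2$, then $\eta\le\Delta^2$.

The external field $H$ rises adiabatically from $-\infty$.
A spin with $n_i$ neighbours in the up-state flips up when its local field,
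\begin{equation}
f_i=H+h_i+2n_i-q~,
\end{equation}
is positive.
The state reached at field $H$ does not depend on the order of the flips~\cite{Sethna1993,Dhar1997}, and is constructed as follows.
Let $F_0=\emptyset$, and let $F_{t+1}$ be the set of nodes with $f_i>0$ when exactly the spins in $F_t$ are up.
The sets $F_t$ increase to the set $F(H)$ of flipped spins.
Its complement, $D(H)$, consists of down spins, all with $f_i\le0$.

Each flip results from finitely many strict inequalities.
Hence spin $i$ has a flipping field $H_i$ such that $i\in F(H)$ exactly when $H>H_i$.
The density of down spins,
\begin{equation}
\theta(H)=\Prob(H_o\ge H)~,
\end{equation}
is non-increasing and left-continuous, and the magnetisation is $m=1-2\theta$.
An avalanche at field $H$ is a connected component of the set $\{i:H_i=H\}$.

\section{Conditions for an infinite avalanche}\label{sec:Condition}

Let $S$ be a finite non-empty set of $|S|$ nodes, with $e(S)$ internal bonds.
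For a given integer $r\ge1$, we call a node of a set \emph{exposed} if at least $r$ of its neighbours lie outside that set.
Writing $x_r(S)$ for the number of exposed nodes of $S$, we define
\begin{equation}
\alpha=\sup_S\frac{2e(S)}{|S|}~,\qquad \kappa_r=\inf_S\frac{x_r(S)}{|S|}~.\label{eq:defs}
\end{equation}
Thus $\alpha$ is the least upper bound on the mean internal coordination number of a cluster, and $q-\alpha$ is the edge-isoperimetric (Cheeger) constant.
The criterion is that, for some $r$,
\begin{equation}
\alpha<2r\qquad\text{and}\qquad\kappa_r>0~.\label{eq:Criterion}
\end{equation}
When it holds, we write $\kappa=\kappa_r$ and $\gamma=1-\alpha/(2r)$, and set
\begin{equation}
c=e^{-6(q+2)^2/\kappa^2}~,\quad
\eta_0=\min\Big\{\frac{\kappa c}{4q},\,(6q^2)^{-1/\gamma}\Big\}~.\label{eq:Constants}
\end{equation}
The main result of the paper is the following.

\emph{Suppose that condition~\eqref{eq:Criterion} holds and that $\eta\le\eta_0$.
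Then there is a non-random field $H_{\rm c}$, with $q-2r+1\le H_{\rm c}\le q-1$, such that}
\begin{equation}
\theta(H_{\rm c})\ge c~,\qquad
\theta(H)\le\frac{2\eta}{\kappa}\le\frac{c}{2q}\quad\text{for }H>H_{\rm c}~.\label{eq:Main}
\end{equation}
\emph{In particular, the magnetisation jumps by at least $c$.
With probability one, avalanches occur at $H_{\rm c}$ and all of them are infinite.}

The two parts of the criterion have a simple meaning at a field where a typical spin needs $r$ flipped neighbours.
The first part prevents rare flipped spins from growing into large domains, so that the down-state survives up to this field.
The second ensures that, from this field onwards, a sparse set of down spins is eroded almost completely.
The system therefore cannot finish its reversal gradually.

A simpler sufficient condition involves $\alpha$ only.
The number of bonds leaving $S$ is at least $(q-\alpha)|S|$ and at most $qx_r+(r-1)(|S|-x_r)$.
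For $r\le q$, this gives
\begin{equation}
\kappa_r\ge\frac{q-\alpha-r+1}{q-r+1}~.\label{eq:kappaalpha}
\end{equation}
Take $r=\lfloor q/3\rfloor+1$, for which $q-r+1=\lceil2q/3\rceil\le2r$.
Both parts of condition~\eqref{eq:Criterion} then follow from
\begin{equation}
\alpha<\lceil 2q/3\rceil~.\label{eq:Simple}
\end{equation}
A Bethe lattice has $\alpha=2$, and inequality~\eqref{eq:Simple} reduces to $q>3$.
The rule explained in Ref.~\cite{Handford2013} is thus the loop-free case of inequality~\eqref{eq:Simple}.

\section{Forbidden range of magnetisation}\label{sec:Proof}

We derive Eq.~\eqref{eq:Main} by showing that $\theta(H)$ has to cross an interval of values which it cannot take.
The link between a jump and a gap in the magnetisation of metastable states has been discussed for random graphs in Ref.~\cite{Detcheverry2005}.
Throughout, $H_0=q-2r+1$.

\subsection{Survival of the down-state}

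We first show that $\theta(H_0)\ge1/2$.
The argument is the bond count used for bootstrap percolation by Balogh, Peres and Pete~\cite{Balogh2006}.

Call a spin \emph{weak} if $h_i>1$.
At $H=H_0$, any other spin needs at least $r$ flipped neighbours in order to flip.
The predecessors of a spin in $F_{t+1}\setminus F_t$ are defined as its neighbours in $F_t$.
Suppose that $o$ has flipped, and let $S$ consist of $o$, its predecessors, their predecessors, and so on.
This set is finite and connected.
If it contains $w$ weak spins, then counting the bonds from spins to their predecessors gives
\begin{equation}
r(|S|-w)\le e(S)\le\alpha|S|/2~,\label{eq:Count}
\end{equation}
so that $w\ge\gamma|S|$.

A connected set of $n$ nodes containing $o$ is the range of a walk of $2n-2$ steps from $o$, so there are at most $q^{2n}$ such sets.
Each contains $\gamma n$ or more weak spins with probability at most $2^n\eta^{\gamma n}$.
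By Eq.~\eqref{eq:Constants},
\begin{equation}
1-\theta(H_0)\le\sum_{n\ge1}(2q^2\eta^\gamma)^n\le\sum_{n\ge1}3^{-n}=\frac12~.\label{eq:Start}
\end{equation}

\subsection{Completion of the reversal}

Next consider $H=q-1$, and call a spin \emph{soft} if $h_i>-1$.
At this field, weak spins flip spontaneously and soft spins need at most one flipped neighbour.
Given the set of soft spins, each of them is weak independently with a positive probability, because $\rho>0$.
With probability one, every infinite cluster of soft spins therefore contains a weak spin and flips completely.

Let $P_{\rm f}$ be the probability that $o$ belongs to a finite cluster of soft spins.
Let each node of such a cluster $S$ send a mass $1/|S|$ to each exposed node of $S$.
Every node of $S$ then sends at least $\kappa$, and every exposed node receives a unit mass.
An exposed node has a neighbour which is not soft, so Eq.~\eqref{eq:MTP}, applied to the mean mass, gives $\kappa P_{\rm f}\le q\eta$.
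Hence
\begin{equation}
\theta(q-1)\le\eta+q\eta/\kappa\le c/2~.\label{eq:End}
\end{equation}

\subsection{Erosion of sparse sets}

The definition of $\kappa$ concerns finite sets, whereas $D(H)$ may have infinite clusters.
These need not contain any exposed nodes: an example with $r=2$ is a $3$-regular subtree of the $4$-regular tree.
The essential point is that a \emph{sparse} set generated from \emph{independent} random fields cannot avoid exposed nodes in this way.

Call a random set $D$ \emph{local} if the event $i\in D$ is decided by the fields within a fixed distance of $i$, by a rule which respects the symmetries of the graph.
Let $0<\theta<1$ be its density, and let $b$ be the probability that $o$ is exposed in $D$, given that $o\in D$.
It is shown in App.~\ref{app:Sparse} that
\begin{equation}
b\ \ge\ \kappa-\frac{2(q+2)}{\sqrt{e\ln(1/\theta)}}~,\label{eq:Sparse}
\end{equation}
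whatever the range of the rule.

Statements of this kind are known in the theory of factors of independent variables.
The entropy inequality of Cs\'oka, Harangi and Vir\'ag~\cite{Csoka2020} bounds the number of bonds leaving a sparse set, and could replace inequality~\eqref{eq:Sparse} under condition~\eqref{eq:Simple}.
For Cayley graphs of exact groups, Fr\k{a}czyk~\cite{Fraczyk2025} has proved that sparse sets of this type split into bounded clusters once a small fraction of their nodes is removed (see also Ref.~\cite{Csoka2025}).
Inequality~\eqref{eq:Sparse} is the explicit form needed here, valid for all graphs of Sec.~\ref{sec:Model}.

The complements of the sets $F_t$ are local and decrease to $D(H)$.
Both $\theta$ and $\theta b$ converge in this limit, so inequality~\eqref{eq:Sparse} holds for $D(H)$ as well.
If $0<\theta(H)\le c$, its last term is at most $2\kappa/\sqrt{6e}<\kappa/2$ in magnitude, and thus $b\ge\kappa/2$.

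On the other hand, an exposed down spin at $H\ge H_0$ satisfies $0\ge f_i\ge h_i+1$.
This implies $\theta b\le\eta$.
For every $H\ge H_0$, we conclude that
\begin{equation}
\text{either}\quad\theta(H)>c\quad\text{or}\quad\theta(H)\le2\eta/\kappa~.\label{eq:Gap}
\end{equation}

\subsection{The infinite avalanche}

Define $H_{\rm c}=\sup\{H:\theta(H)>c\}$.
Equations~\eqref{eq:Start} and~\eqref{eq:End} give $H_0\le H_{\rm c}\le q-1$.
Left-continuity gives $\theta(H_{\rm c})\ge c$, and Eq.~\eqref{eq:Gap} gives the rest of Eq.~\eqref{eq:Main}.
In particular, $\Prob(H_o=H_{\rm c})\ge c/2$.
The event that some spin has $H_i=H_{\rm c}$ is invariant under the symmetries of the graph, so by ergodicity of the independent fields it has probability one.

It remains to exclude a finite avalanche $A$ at $H_{\rm c}$.
Take $H>H_{\rm c}$ so close to $H_{\rm c}$ that no neighbour of $A$ has its flipping field in $(H_{\rm c},H]$.
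In the construction of $F(H)$, consider a spin $i\in A$ which flips no later than any other spin of $A$.
All its predecessors belong to $F(H_{\rm c})$.
Its local field, evaluated in the configuration $F(H_{\rm c})$, is therefore positive at $H$ and non-positive at $H_{\rm c}$.
Since $A$ is finite, letting $H\to H_{\rm c}$ shows that $H_{\rm c}+h_i$ is an integer for some $i\in A$.
The field $H_{\rm c}$ is non-random and the $h_i$ have a density, so with probability zero does any node have this property.
This completes the proof of the main result.

\subsection{Finite graphs}

The same mechanism produces a single macroscopic avalanche in finite graphs, where no symmetry is needed.
Consider a $q$-regular graph of $N$ nodes in which $2e(S)\le\alpha|S|$ and $x_r(S)\ge\kappa|S|$ whenever $|S|\le\delta N$.
Here $\alpha<2r$, $\kappa>0$ and $2/N\le\delta\le1/2$.
Suppose that fewer than $\delta N\min(\kappa,\gamma)/2$ nodes have $|h_i|\ge1$.
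For fixed parameters with $\eta<\delta\min(\kappa,\gamma)/2$, the probability of this tends to one as $N\to\infty$.

Fewer than $\lfloor\delta N\rfloor$ spins have flipped at $H_0$.
Otherwise, Eq.~\eqref{eq:Count} applied to the first $\lfloor\delta N\rfloor$ of them would require too many weak spins.
Thus $|D(H_0)|>\delta N$.
For $H\ge H_0$, every exposed down spin has $h_i\le-1$, so $|D(H)|\le\delta N$ implies $|D(H)|<\delta N/2$.
More than $\delta N/2$ spins therefore flip at one value of $H$.
With probability one, no two random fields differ by an integer, so a single spin triggers all these flips.

\section{Application to particular lattices}\label{sec:Lattices}

\subsection{Regular hyperbolic tilings}

Let $q$ regular $\ell$-gons meet at each node, with $(\ell-2)(q-2)>4$.
The isoperimetric constant of this tiling is known exactly~\cite{Haggstrom2002,Higuchi2003},
\begin{equation}
(q-\alpha)^2=(q-2)\Big(q-2-\frac{4}{\ell-2}\Big)~.\label{eq:Tiling}
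\end{equation}
Inequality~\eqref{eq:Simple} requires this quantity to exceed $\lfloor q/3\rfloor^2$.

For $q=4,5,6,7$, the smallest allowed values of $\ell$ are $5,4,4,3$.
The right-hand side of Eq.~\eqref{eq:Tiling} is then at least $4/3,\,3,\,8,\,5$, to be compared with $1,1,4,4$.
For $q\ge8$, it is at least $(q-2)(q-6)\ge3q^2/16>q^2/9$.
Consequently, \emph{an infinite avalanche occurs at weak disorder on every regular hyperbolic tiling with $q>3$.}

The bound $c$ on the jump is very small, but it can be greatly improved when $q$ is large.
Let $\Lambda$ be the norm of the adjacency operator, which obeys $\Lambda^2\le q^2-(q-\alpha)^2$~\cite{Mohar1988}.
For a local set of density $\theta$, or a limit of such sets, the mean number of outgoing bonds per node of the graph is at least $(q-\Lambda)\theta(1-\theta)$~\cite{Lyons2011,Bencs2024}.
For $D(H_{\rm c})$, this number is at most $(r-1)\theta+q\eta$.
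Combining these bounds with Eq.~\eqref{eq:Main} gives
\begin{equation}
\Prob(H_o=H_{\rm c})\ge1-\frac{r-1+q\eta/c}{q-\Lambda}-\frac{2\eta}{\kappa}~.\label{eq:Size}
\end{equation}
For tilings with $q>12$, Eq.~\eqref{eq:Tiling} gives $\alpha<6$, so that $r=3$ is allowed and $\Lambda\le\sqrt{12q}$.
As $\eta\to0$, the fraction of spins flipping at $H_{\rm c}$ is then asymptotically at least $1-2/(q-\sqrt{12q})$, which approaches one for large $q$.

\subsection{Centrosymmetric hyperbolic lattices}

The full criterion~\eqref{eq:Criterion} reaches lattices with many more short loops.
Consider a connected graph in hyperbolic space of dimension $d\ge2$, with finitely many nodes in each bounded region.
Suppose that the isometries which preserve the graph act transitively on its nodes.
We call it a \emph{centrosymmetric lattice} if the $q$ geodesic bonds at a node leave it in distinct directions which form $q/2$ opposite pairs.

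It is shown in App.~\ref{app:Hull} that $\kappa_{q/2}>0$ for every such lattice with $q>3$.
Each exposed node has at least $q/2$ outgoing bonds, so $\alpha\le q-q\kappa_{q/2}/2<q$.
Condition~\eqref{eq:Criterion} thus holds with $r=q/2$.
Consequently, \emph{an infinite avalanche occurs at weak disorder on every centrosymmetric hyperbolic lattice with $q>3$, in any dimension.}

This class contains all four regular honeycombs with compact cells in three-dimensional hyperbolic space, since their vertex figures are octahedra, icosahedra or dodecahedra.
It also contains the hyperbolic kagome lattices, in which triangles and $\ell$-gons ($\ell\ge7$) alternate around nodes with $q=4$.
In a kagome lattice, an $\ell$-gon together with its adjacent triangles has $2\ell$ nodes and $3\ell$ bonds.
Hence $\alpha\ge3$, and the simpler inequality~\eqref{eq:Simple} would not suffice.

\subsection{A $4$-regular graph without a jump}

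The second part of condition~\eqref{eq:Criterion} cannot be replaced by $q>3$.
Consider a tree of tetrahedra, in which each node belongs to one tetrahedron and has one further bond leading to another tetrahedron.
This graph is $4$-regular, and it is a Cayley graph of the free product $\mathbb{Z}_4*\mathbb{Z}_2$.

A set which meets $n$ tetrahedra contains at most $n-1$ bonds between them.
Therefore $\alpha\le\max_{1\le k\le4}[k(k-1)+2]/k=7/2$, and the first part of the condition holds with $r=2$.
The second part fails, because a single tetrahedron has no exposed nodes.
It is shown in App.~\ref{app:Tetra} that, for all sufficiently small $\eta$, \emph{the magnetisation of this graph is continuous at every $H$.}

\section{Conclusions}\label{sec:Conclusions}

An infinite avalanche in the zt-RFIM has been shown to follow from two bounds on the finite clusters of the underlying graph.
The first keeps the down-state stable, and the second prevents it from disappearing gradually.
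The necessary condition of Ref.~\cite{Handford2013} for tree-like graphs is thereby complemented by a sufficient condition which allows loops of every length.
It yields the whole range $q>3$ for Bethe lattices, regular hyperbolic tilings and centrosymmetric hyperbolic lattices.
The tree of tetrahedra shows that some information beyond the value of $q$ is indispensable.

The criterion is not necessary.
For example, the bi-layered lattice built from two $3$-regular trees has a jump~\cite{Bilayer}, although long ladders give $\kappa_2=0$.
The value of $\eta_0$ is far from optimal, and the method says nothing about critical exponents.
Finally, a hypercubic lattice has $\alpha=q$ and $\kappa_r=0$ for all $r$.
With $r=q/2$, both inequalities in condition~\eqref{eq:Criterion} then become equalities, so the question raised in Ref.~\cite{Ding2024} is not settled here.

\appendix

\section{Derivation of inequality~\eqref{eq:Sparse}}\label{app:Sparse}

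We follow the scheme of Ref.~\cite{Csoka2020}: measure the information which one random field carries about each node, pass to level sets, and apply Eq.~\eqref{eq:MTP}.
In place of Shannon entropies, we use F\"ollmer's representation of entropy by a drift~\cite{Follmer1985,Lehec2013}.
The level sets are then finite subsets of the actual realisation of $D$, so that their exposed nodes can be compared with those of $D$.

Write $h_v=\psi(B_v(1))$, where the $B_v(\tau)$, $0\le\tau\le1$, are independent standard Brownian motions and $\psi$ transforms the normal density into $\rho$.
Let $E$ be an event of positive probability which depends on finitely many fields.
Let $M_E(\tau)$ be its conditional probability given the motions up to time $\tau$.
For $\tau<1$, this is a Gaussian convolution of an indicator, and thus a smooth positive function of the positions $B_v(\tau)$.
Denote the gradient of $\ln M_E$ with respect to these positions by $u_E=(u_E^v)$, so that $\mathrm{d}M_E=M_E\,u_E\cdot\mathrm{d}B$.
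For any vector process $a(\tau)$, define the seminorm
\begin{equation}
\|a\|_E^2=\E\Big[\one_E\int_0^1|a(\tau)|^2\,\mathrm{d}\tau\Big]~.
\end{equation}

For two such events $E'\subseteq E$, we have the identity
\begin{equation}
\|u_{E'}-u_E\|_{E'}^2=2\,\Prob(E')\ln\frac{\Prob(E)}{\Prob(E')}~.\label{eq:Follmer}
\end{equation}
To see this, let $Z=M_{E'}\ln(M_{E'}/M_E)$.
By It\^o's formula, $Z$ is a local martingale plus a drift of rate $\frac12M_{E'}|u_{E'}-u_E|^2$.
Since $0<M_{E'}\le M_E\le1$, we have $-M_E/e\le Z\le0$.
Moreover $Z\to0$ as $\tau\to1$, because $M_E$ and $M_{E'}$ tend to the indicators of their events.
Localising, and using bounded and monotone convergence, we find that the mean integrated drift equals $-Z(0)$.
Inside this mean, $M_{E'}(\tau)$ may be replaced by $\one_{E'}$, which gives Eq.~\eqref{eq:Follmer}.
When $E$ is the certain event, $u_E=0$ and
\begin{equation}
\|u_{E'}\|_{E'}^2=-2\,\Prob(E')\ln\Prob(E')~.\label{eq:Follmer0}
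\end{equation}

Now let $E_i$ be the event $i\in D$, and put $u_i=u_{E_i}$ and
\begin{equation}
L=\ln(1/\theta)~,\quad W^2=2\theta L~,\quad\epsilon=(eL)^{-1/2}~.
\end{equation}
Equations~\eqref{eq:Follmer} and~\eqref{eq:Follmer0}, together with $-y\ln y\le1/e$, give
\begin{equation}
\|u_i\|_{E_i}=W~,\quad\|u_{E'}-u_i\|_{E'}\le\epsilon W\ \ \text{for }E'\subseteq E_i~.\label{eq:Close}
\end{equation}
Events of zero probability contribute nothing below and are ignored.

Introduce the weights
\begin{equation}
w_v(i)=\one_{E_i}\int_0^1[u_i^v(\tau)]^2\,\mathrm{d}\tau~.
\end{equation}
Since $D$ is local, $w_o(i)=0$ when $i$ is far from $o$.
For $\lambda>0$, the level set $S_\lambda=\{i:w_o(i)>\lambda\}$ is therefore a finite subset of $D$, and it has at least $\kappa|S_\lambda|$ exposed nodes.
A node $i$ exposed in $S_\lambda$ is either exposed in $D$, an event which we call $X_i$, or has a neighbour $j\in D$ with $w_o(j)\le\lambda<w_o(i)$.
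Integration over $\lambda$ yields
\begin{align}
\kappa\sum_iw_o(i)\le{}&\sum_i\one_{X_i}w_o(i)\nonumber\\
&+\frac12\sum_i\sum_{j\sim i}\one_{E_i\cap E_j}|w_o(i)-w_o(j)|~,
\end{align}
where $j\sim i$ runs over the neighbours of $i$.

Take the mean, and apply Eq.~\eqref{eq:MTP} to each of the three sums over $i$.
This places $i$ at $o$ and sums over the subscript $v$ of the weights instead.
On the event $E_o\cap E_j$, the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_v|w_v(o)-w_v(j)|\le\int_0^1|u_o-u_j|\,|u_o+u_j|\,\mathrm{d}\tau~.
\end{equation}
A second use of the same inequality leads to
\begin{align}
\kappa W^2\le{}&\|u_o\|_{X_o}^2\nonumber\\
&+\frac12\sum_{j\sim o}\|u_o-u_j\|_{E_o\cap E_j}\|u_o+u_j\|_{E_o\cap E_j}~.\label{eq:Transport}
\end{align}

By Eq.~\eqref{eq:Close} with $E'=E_o\cap E_j$, both $u_o$ and $u_j$ lie within $\epsilon W$ of $u_{E'}$.
The two factors in the sum are thus at most $2\epsilon W$ and $2W$, and the second line of Eq.~\eqref{eq:Transport} is at most $2q\epsilon W^2$.

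The event $X_o\subseteq E_o$ has probability $b\theta$.
Equation~\eqref{eq:Follmer0} gives
\begin{equation}
\|u_{X_o}\|_{X_o}^2=2\theta(bL-b\ln b)\le(b+\epsilon^2)W^2~.
\end{equation}
By Eq.~\eqref{eq:Close}, the ratio $z=\|u_o\|_{X_o}/W$ then obeys both $z\le\sqrt b+2\epsilon$ and $z\le1$.
If $z\ge2\epsilon$, it follows that $b\ge(z-2\epsilon)^2\ge z^2-4\epsilon$.
If $z<2\epsilon$, the bound $b\ge z^2-4\epsilon$ is trivial.
Equation~\eqref{eq:Transport} now gives $\kappa\le b+4\epsilon+2q\epsilon$, which is inequality~\eqref{eq:Sparse}.

\section{Exposed nodes in centrosymmetric lattices}\label{app:Hull}

Here we show that $\kappa_{q/2}>0$ for a centrosymmetric hyperbolic lattice with $q\ge4$.
The argument is a discrete counterpart of the result of Benjamini and Eldan~\cite{Benjamini2012} that the volume of a hyperbolic polytope is at most proportional to the number of its vertices.
All constants below depend on the lattice only.

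By transitivity, a ball of given radius contains a bounded number of nodes.
The action of an isometry on the lattice is determined by its action on the nodes in a sufficiently large ball.
Stabilisers are therefore finite, and Eq.~\eqref{eq:MTP} holds.

Let $S$ be a finite set of nodes and $X$ the set of its exposed nodes, for $r=q/2$.
A node of $S\setminus X$ has at least $q/2+1\ge3$ neighbours in $S$.
Two of them lie in opposite directions, so this node is not an extreme point of the convex hull of $S$.
In the Klein model, hyperbolic and Euclidean convex hulls coincide.
It follows that $X$ is non-empty and that $S$ lies in the convex hull of $X$.

We now use the upper half-space model.
A point $x$ has a horizontal position $x'\in\mathbb{R}^{d-1}$ and a height $t>0$.
There is a constant $K\ge1$ such that every $x\in S\setminus X$ has at least one of the following properties:
\begin{itemize}
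\item[(i)] $x$ is within hyperbolic distance $K$ of $X$;
\item[(ii)] there are $y,z\in X$ with $|y'-x'|\le Kt$, $|z'-x'|\le Kt$ and $|y'-z'|\ge t/K$.
\end{itemize}

Suppose, on the contrary, that there is a counterexample $(S_n,X_n,x_n)$ for each $K=n$.
Move $x_n$ to the point $(0,1)$ by a horizontal translation and a dilation.
Along a subsequence, the sets $X_n$ converge in the Hausdorff metric of the closed Klein ball.
Because (i) fails, the limit lies on the ideal boundary $\mathbb{R}^{d-1}\cup\{\infty\}$.
Because (ii) fails, it contains at most one point of $\mathbb{R}^{d-1}$.
The convex hulls of the $X_n$ therefore converge to a subset of a single chord.
However, each hull contains $x_n$ and three of its neighbours.
These four points do not lie on one geodesic, since the three bonds have distinct directions, and up to isometry there are only finitely many such quadruples.
A limiting quadruple is then not collinear either, which is a contradiction.

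The number of nodes with property (i) is at most $C_0|X|$.
Let $N_k$ be the number of nodes with property (ii) and height in $[s,2s)$, where $s=2^k$ and $k\in\mathbb{Z}$.
Two nodes of this layer whose horizontal positions differ by less than $10Ks$ are a bounded hyperbolic distance apart.
We can therefore select at least $N_k/C_1$ of the $N_k$ nodes so that their horizontal positions are pairwise at least $10Ks$ apart.

Let $\nu(a)$ be the largest size of a subset of $\{y':y\in X\}$ whose points are pairwise at least $a$ apart.
Let $Y$ be a subset which realises $\nu(10Ks)$.
For a selected node $x$, the points in (ii) satisfy $s/K\le|y'-z'|\le4Ks$.
They cannot both be closer than $s/(2K)$ to $Y$: the lower bound excludes a common nearby point of $Y$, and the upper bound excludes two different ones.
Add to $Y$ one of $y',z'$ which is at least $s/(2K)$ from $Y$.
The points added for different selected nodes are at least $6Ks$ apart, so that
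\begin{equation}
N_k\le C_1\big[\nu(2^k/(2K))-\nu(10K\,2^k)\big]~.
\end{equation}

The function $\nu$ is non-increasing and takes integer values between $1$ and $|X|$.
In the sum over $k$, each unit step of $\nu$ is counted at most $1+\log_2(20K^2)$ times.
Hence $\sum_kN_k\le C_2|X|$.
Altogether $|S|\le(1+C_0+C_2)|X|$, which proves that $\kappa_{q/2}>0$.

\section{Magnetisation of the tree of tetrahedra}\label{app:Tetra}

Define the threshold of a spin as the least number of flipped neighbours which makes its local field positive, with the value $5$ if four do not suffice.
The probabilities of the thresholds are continuous in $H$.

Each bond between two tetrahedra separates the graph into two branches, so the method of Ref.~\cite{Dhar1997} applies.
Let $P^*$ be the probability that one end of such a bond flips while the other is held down.
It is the smallest root in $[0,1]$ of $\Phi(u)=u$.
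Here $\Phi(u)$ is the probability that a given corner of a tetrahedron flips when its own outer neighbour is down and the other three outer neighbours are up independently with probability $u$.
The function $\Phi$ is a polynomial in $u$ and the threshold probabilities, and the magnetisation is a polynomial in $P^*$ and the same probabilities.

Since $\rho>0$, we have $0<P^*<1$ and $\Phi(u)>u$ for $0\le u<P^*$.
If $\Phi'(P^*)<1$, the smallest root is simple and is continuous in $H$.
A discontinuity therefore requires a solution $u\in[0,1]$ of
\begin{equation}
\Phi(u)=u~,\qquad\Phi'(u)=1~,\qquad\Phi''(u)\ge0~.\label{eq:Tangent}
\end{equation}
The last inequality plays the role of the covariance condition of Ref.~\cite{Handford2013}.

At any $H$, the spins with $|h_i|<1$ have one of two consecutive thresholds.
Suppose that Eq.~\eqref{eq:Tangent} has solutions for arbitrarily small $\eta$.
By compactness, it then has a solution when the thresholds equal $k$ with probability $\sigma$ and $k+1$ with probability $1-\sigma$, for some $k$ and some $\sigma\in[0,1]$.
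We exclude each value of $k$ in turn.

For $k\ge2$, no corner can be the first to flip, so $\Phi=0$ and $\Phi'\ne1$.

For $k=0$, we have $\Phi=1-(1-\sigma)^4(1-u)^3$.
In this case $\Phi'=1$ implies $\Phi''<0$.

For $k=1$, each of the other three corners is flipped by its outer neighbour alone with probability $\sigma u$.
The given corner stays down if none of them is flipped in this way.
It also stays down if exactly one is, while the remaining three corners have threshold $2$ and no flipped outer neighbour.
In all other cases two corners flip, and then so do all four.
Thus
\begin{equation}
\Phi=1-(1-\sigma u)^3-3\sigma u(1-\sigma)^3(1-u)^2=u\,g(u)~,
\end{equation}
where
\begin{equation}
g(u)=3\sigma\big[1-\sigma u+\sigma^2u^2/3-(1-\sigma)^3(1-u)^2\big]~.
\end{equation}
Whether $u=0$ or $u>0$, Eq.~\eqref{eq:Tangent} requires $g(u)=1$ and $g'(u)\ge0$.
In particular, $\sigma>0$.
The function $g'$ is linear and $g'(1)=\sigma^2(2\sigma-3)<0$, so we must have $g'(0)\ge0$.
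This means that $(1-\sigma)^3\ge\sigma/2$, which forces $\sigma<0.42$.
Substituting these two bounds gives
\begin{align}
g(u)&\le3\sigma\big[1-\sigma/2-\sigma u^2(1/2-\sigma/3)\big]\nonumber\\
&\le3\sigma(1-\sigma/2)<3\times0.42\times0.79<1~,
\end{align}
in contradiction with $g(u)=1$.

Hence Eq.~\eqref{eq:Tangent} has no solution for sufficiently small $\eta$, and the magnetisation is continuous at every $H$.

\end{document}
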